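\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\title{Isomorphisms of Hilbert squares in dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

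\begin{document}

\begin{abstract}
We prove that a complex projective manifold $X$ of dimension at least three is determined by its Hilbert square $X^{[2]}$. By comparing two expressions for the top intersection form, we show that every isomorphism between two such Hilbert squares respects the Hilbert--Chow morphisms. If $X$ is simply connected, we describe all automorphisms of $X^{[2]}$; they all come from $X$ exactly when $X$ is not a product. We finish with examples showing that the hypotheses are needed.
\end{abstract}

\maketitle

\section{Introduction}

The reconstruction problem for Hilbert schemes of points asks whether a projective manifold $X$ can be recovered from the abstract variety $X^{[m]}$. A companion problem asks which automorphisms of $X^{[m]}$ are \emph{natural}, that is, induced by automorphisms of $X$. Both have been studied for many classes of varieties (see \cite{BS12}, \cite{Og16}, \cite{BOR20}, \cite{Wang23}, \cite{BSV25}). For surfaces they are delicate already when $m=2$. Non-isomorphic K3 surfaces can have isomorphic Hilbert squares \cite{Yos01}, and Beauville's involution on the Hilbert square of a quartic surface moves the exceptional divisor of the Hilbert--Chow morphism \cite{Bea83}.

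This article is about Hilbert squares in dimension $n\geq 3$. Belmans, Oberdieck and Rennemo showed that all automorphisms of $(\PP^n)^{[2]}$ are natural \cite{BOR20}, and Wang did the same for smooth hypersurfaces of dimension at least three \cite{Wang23}. The closest earlier work is that of Bansal, Sarkar and Vats \cite{BSV25}. They relate the automorphisms preserving the exceptional divisor to automorphisms of the symmetric power, and they give sufficient conditions both for naturality and for reconstruction. To our knowledge, the reconstruction problem for the Hilbert square of an arbitrary manifold of dimension at least three has remained open.

We solve it with no assumption on the canonical class, the Picard number or the fundamental group.

\begin{theorem}\label{thm_torelli}
Let $X$ and $Y$ be complex projective manifolds with $\dim X\geq 3$. If $X^{[2]}\cong Y^{[2]}$, then $X\cong Y$.
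\end{theorem}

The exceptional divisor $E_X$ of the Hilbert--Chow morphism $X^{[2]}\to X^{(2)}$ is a projective bundle over $X$, so the task is to recognize this morphism among all contractions of $X^{[2]}$. Theorem \ref{thm_torelli} follows from the next statement, which says that Beauville's involution has no analogue in higher dimension.

\begin{theorem}\label{thm_unique}
Let $X$ and $Y$ be as above, and let $\varphi\colon X^{[2]}\to Y^{[2]}$ be an isomorphism.
\begin{itemize}
\item[(1)] We have $\varphi(E_X)=E_Y$, and $\varphi$ descends to an isomorphism $X^{(2)}\to Y^{(2)}$ of symmetric squares.
\item[(2)] The restriction $E_X\to E_Y$ descends to an isomorphism $\overline{\varphi}\colon X\to Y$.
\end{itemize}
\end{theorem}

In particular, the assumption that an automorphism preserves the exceptional divisor, which appears for surfaces in \cite{BS12} and \cite{BSV25}, is automatic for Hilbert squares in dimension at least three.

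For the third theorem, note that a decomposition $X=X_1\times X_2$ gives an automorphism of $X^{[2]}$ which exchanges the second coordinates of the two points. We call it a \emph{partial swap} (see Construction \ref{cons_swap}). For a product of two curves it appears in \cite{BOR20}.

\begin{theorem}\label{thm_aut}
Let $X$ be a simply connected complex projective manifold with $\dim X\geq 3$. Then every automorphism of $X^{[2]}$ is the composition of a natural automorphism and a partial swap. Moreover, $\Aut(X^{[2]})=\Aut(X)$ if and only if $X$ is not a product of two manifolds of positive dimension.
\end{theorem}

To prove Theorem \ref{thm_unique}, we suppose that one manifold carries two Hilbert--Chow morphisms with different exceptional divisors. Each divisor meets the lines contracted by the other morphism, and this defines two integers $a$ and $a'$. A deformation argument shows that $a,a'\geq 2$, which in turn forces $X$ and $Y$ to be regular. Each morphism then writes the top intersection form as a square, up to terms vanishing to order $n+1$ along a hyperplane. Two such expressions can coexist only if $X$ is a Fano manifold of Picard number one. In that case they determine $(-K_X)^n$, and the resulting value is either too small or not an integer.

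In Section \ref{section_ex} we apply the theorems to Fano, Calabi--Yau and hyperk\"ahler manifolds, and we explain what goes wrong for abelian varieties and for surfaces. We do not treat Hilbert schemes of three or more points; see Question \ref{question_m}.

\section{Preliminaries}

We work over $\CC$, and manifolds are connected. We write $N^1(X)_\RR$ for the space of real divisor classes modulo numerical equivalence and $\rho(X)$ for its dimension.

\subsection{Hilbert squares}\label{subsection_hilb}

Let $X$ be a projective manifold of dimension $n\geq 2$. Let $\sigma\colon \tX\to X\times X$ be the blow-up of the diagonal $\Delta$, with exceptional divisor $\tE$ and projections $q_1,q_2\colon\tX\to X$. The involution $\tau$ exchanging the factors lifts to $\tX$, and the quotient map
\[
\pi\colon \tX\to X^{[2]}
\]
is a flat double cover ramified along $\tE$. The map $(\pi,q_1)$ embeds $\tX$ in $X^{[2]}\times X$ as the universal family. The branch divisor $E=E_X\cong\tE$ is the exceptional locus of the Hilbert--Chow morphism $h\colon X^{[2]}\to X^{(2)}$. The restriction of $h$ to $E$ is the $\PP^{n-1}$-bundle $p\colon E\to X$ of lines in $T_X$.

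\begin{notation}\label{notation}
We denote by $\delta$ the divisor class with $\pi_*\OO_{\tX}=\OO\oplus\OO(-\delta)$, so that $2\delta=E$ and $\pi^*\delta=\tE$. For $H\in N^1(X)_\RR$ we put $\mu(H)=\pi_*q_1^*H$. Then
\[
\pi^*\mu(H)=q_1^*H+q_2^*H\qquad\text{and}\qquad \mu(H)|_E=2p^*H .
\]
If $H$ is ample, then $\mu(H)$ is the pullback of an ample class on $X^{(2)}$. Finally, $f$ is the class of a line in a fiber of $p$.
\end{notation}

Comparing the two expressions $q_1^*K_X+q_2^*K_X+(n-1)\tE$ and $\pi^*K_{X^{[2]}}+\tE$ for $K_{\tX}$, we get
\begin{equation}\label{eq_basic}
K_{X^{[2]}}\equiv\mu(K_X)+(n-2)\delta,\qquad \mu(H)\cdot f=0,\qquad \delta\cdot f=-1 .
\end{equation}
If $h^1(X,\OO_X)=0$, every line bundle on $X\times X$ is an exterior product. Taking $\tau$-invariants in $N^1(\tX)_\RR$ then gives
\begin{equation}\label{eq_N1}
N^1(X^{[2]})_\RR=\mu\bigl(N^1(X)_\RR\bigr)\oplus\RR\delta .
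\end{equation}

\begin{proposition}\label{prop_form}
For $D=\mu(H)-t\delta$ put $\Phi(D)=2\binom{2n}{n}^{-1}D^{2n}$. Then, as a polynomial in $H$ and $t$,
\begin{equation}\label{eq_form}
\Phi(D)\equiv (H^n)^2-2^nt^nH^n-\frac{2^{n-1}n}{n+1}\,t^{n+1}\,K_X\cdot H^{n-1}\pmod{t^{n+2}} .
\end{equation}
In particular $\Phi=G^2-t^{n+1}R$, where $G=H^n-2^{n-1}t^n$ and $R$ is a form of degree $n-1$ whose restriction to $t=0$ is a non-zero multiple of $K_X\cdot H^{n-1}$.
\end{proposition}

\begin{proof}
Let $\zeta=-\tE|_{\tE}$ be the tautological class. Then $p_*\zeta^{j-1}$ vanishes for $j<n$ and is the Segre class $s_{j-n}(T_X)$ for $j\geq n$. Hence
\begin{align*}
2D^{2n}&=(q_1^*H+q_2^*H-t\tE)^{2n}\\
&=\binom{2n}{n}(H^n)^2-\sum_{j=n}^{2n}\binom{2n}{j}\,t^j\,(2H)^{2n-j}\cdot s_{j-n}(T_X).
\end{align*}
Now use $s_0(T_X)=1$, $s_1(T_X)=K_X$ and $\binom{2n}{n+1}=\frac{n}{n+1}\binom{2n}{n}$. The last assertion follows by completing the square, since $2n\geq n+2$.
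\end{proof}

The next lemma is well known; Stapleton \cite{Sta16} identifies the image of the map with the sheaf of logarithmic vector fields.

\begin{lemma}\label{lemma_tangent}
There is a homomorphism $\pi_*q_1^*T_X\to T_{X^{[2]}}$ which is an isomorphism outside $E$.
\end{lemma}

\begin{proof}
Let $N$ be the normal bundle of the universal family $\tX\subset X^{[2]}\times X$. The tangent bundle of the Hilbert scheme is $\pi_*N$. The natural map $q_1^*T_X\to N$ is an isomorphism wherever $\pi$ is \'etale, and we take its direct image.
\end{proof}

\begin{construction}\label{cons_swap}
Let $X=X_1\times X_2$. The involution
\[
\bigl((x_1,x_2),(y_1,y_2)\bigr)\mapsto\bigl((x_1,y_2),(y_1,x_2)\bigr)
\]
of $X\times X$ commutes with $\tau$ and fixes $\Delta$ pointwise. It therefore lifts to $\tX$ and descends to an automorphism of $X^{[2]}$, the \emph{partial swap}. This is the identity if and only if $X_1$ or $X_2$ is a point. Otherwise it is not natural, because a natural automorphism is determined by its action on the diagonal of $X^{(2)}$.
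\end{construction}

\subsection{Two standard results and the main setup}

We use the following fact about dominating families of rational curves. Constant maps are allowed.

\begin{proposition}[{\cite[II.3.10]{Kol96}}]\label{prop_free}
Let $X$ be a projective manifold, $T$ an irreducible variety and $F\colon \PP^1\times T\to X$ a dominant morphism. Then $F_s^*T_X$ is globally generated for general $s\in T$.
\end{proposition}

If $F_s$ is not constant, then $F_s^*T_X$ receives a non-zero map from $T_{\PP^1}$, so in this situation $\deg F_s^*K_X\leq -2$. We also need the Hodge index theorem in the following form.

\begin{proposition}\label{prop_hodge}
Let $X$ be a projective manifold of dimension $n\geq2$, let $H$ be ample and let $M\in N^1(X)_\RR$. If $M\cdot H^{n-1}=M^2\cdot H^{n-2}=0$, then $M=0$.
\end{proposition}

\begin{notation}\label{notation_setup}
Given an isomorphism $X^{[2]}\cong Y^{[2]}$, we identify both sides with one manifold $Z$. Then $\dim Y=\dim X=n$. The symbols of Subsection \ref{subsection_hilb} refer to $X$, and we write $h'$, $p'$, $E'$, $\delta'$, $\mu'$, $f'$ for the corresponding objects attached to $Y$. We define the integers
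\[
a=\delta\cdot f'\qquad\text{and}\qquad a'=\delta'\cdot f .
\]
\end{notation}

Applied to $Y$, Equation \eqref{eq_basic} gives $K_Z\cdot f'=-(n-2)$. Applied to $X$, it then gives
\begin{equation}\label{eq_Kf}
\mu(K_X)\cdot f'=-(n-2)(a+1).
\end{equation}

\section{Computing the isomorphisms}

In this section we use Notation \ref{notation_setup} and assume that $n\geq 3$. We first deal with the case where the two exceptional divisors agree.

\begin{proposition}\label{prop_equal}
If $E=E'$, then $h$ and $h'$ have the same fibers. They induce isomorphisms $X^{(2)}\cong Y^{(2)}$ and $X\cong Y$.
\end{proposition}

\begin{proof}
We have $\delta\equiv\delta'$, so $a=-1$, and \eqref{eq_Kf} gives $K_X\cdot p_*f'=0$. The lines in the fibers of $p'$ form an irreducible family covering $E$, so their images under $p$ cover $X$. By Proposition \ref{prop_free} and the remark after it, these images are points. Thus $p$ contracts every fiber of $p'$, and by symmetry $p'$ contracts every fiber of $p$. Both $h$ and $h'$ are isomorphisms outside $E$, so they have the same fibers as well. The four maps $h,h',p,p'$ are projective, with connected fibers and normal targets, and the rigidity lemma gives the two isomorphisms.
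\end{proof}

From now until the proof of Theorem \ref{thm_unique} we assume that $E\neq E'$, and we work towards a contradiction. Let $W=\pi^*E'\subset\tX$. This is a reduced $\tau$-invariant divisor which does not contain $\tE$. We denote its image in $X\times X$ by $\overline{W}$.

\begin{lemma}\label{lemma_dominate}
Every irreducible component of $W$ dominates $X$ under $q_1$.
\end{lemma}

\begin{proof}
Otherwise $\overline W$ contains $B\times X$ for some prime divisor $B\subset X$, and then it also contains $X\times B$. Choose distinct points $x,y\in B$. The divisor $W$ is singular at $(x,y)$, and $\pi$ is \'etale there. This is impossible, because $E'$ is smooth.
\end{proof}

\begin{proposition}\label{prop_a}
We have $a\geq 2$ and $a'\geq 2$.
\end{proposition}

\begin{proof}
By symmetry it is enough to treat $a$. Let $\ell$ be a general member of the family of lines in the fibers of $p'$. It is not contained in $E$, so $a\geq 0$, and $C=\pi^{-1}(\ell)$ is a double cover of $\ell$ branched along a divisor of degree $2a$. Suppose that $a\leq 1$. Then $C$ is a smooth rational curve, or it consists of two smooth rational curves which are disjoint or meet in one node.

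Let $\mathcal L$ be the total space of the family of lines. The map $\mathcal L\to E'$ is smooth, so every component of $\mathcal L\times_{E'}W$ dominates a component of $W$, and hence dominates $X$ by Lemma \ref{lemma_dominate}. After a generically finite base change, each component of $C$ is therefore a general member of a family as in Proposition \ref{prop_free}. So $q_1^*T_X$ is globally generated on each component of $C$. In all three cases this implies
\[
H^1\bigl(\ell,(\pi_*q_1^*T_X)|_\ell\bigr)=H^1\bigl(C,q_1^*T_X|_C\bigr)=0 .
\]

On the other hand, $E'\cdot\ell=-2$, and Lemma \ref{lemma_tangent} gives a generically surjective map
\[
(\pi_*q_1^*T_X)|_\ell\longrightarrow T_Z|_\ell\longrightarrow N_{E'/Z}|_\ell\cong\OO_{\PP^1}(-2).
\]
On a curve, such a map is surjective on $H^1$. This contradicts $H^1(\PP^1,\OO(-2))\neq 0$.
\end{proof}

\begin{proposition}\label{prop_regular}
We have $h^1(X,\OO_X)=h^1(Y,\OO_Y)=0$.
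\end{proposition}

\begin{proof}
Let $\alpha\colon X\to A$ be the Albanese map. The morphism $\alpha q_1-\alpha q_2\colon\tX\to A$ descends to a morphism $s\colon Z\to A/\{\pm1\}$ which sends $E$ to the origin. Since $a>0$, every fiber $P\cong\PP^{n-1}$ of $p'$ meets $E$ in dimension at least $n-2\geq 1$. A morphism from a projective space which contracts a curve is constant. Hence $s$ sends $P$, and so all of $E'$, to the origin. This means that
\[
\overline W\subset X\times_AX .
\]

The multiplicity of $\overline W$ along $\Delta$ is the degree of $W$ on a line in a fiber of $\tE\to\Delta$. It is therefore equal to $E'\cdot f=2a'\geq 4$. Suppose that $\alpha$ is not constant. By generic smoothness, $X\times_AX$ is smooth of dimension at most $2n-1$ at a general point of $\Delta$. Near such a point it must coincide with the reduced divisor $\overline W$, which is singular there. This contradiction shows that $A$ is a point. The same argument applies to $Y$.
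\end{proof}

By \eqref{eq_N1}, every $D\in N^1(Z)_\RR$ can now be written uniquely in each of the two ways
\[
D=\mu(H)-t\delta=\mu'(H')-t'\delta',\qquad\text{where } t=D\cdot f\ \text{ and }\ t'=D\cdot f'.
\]
In particular $\rho(X)=\rho(Y)$. We regard $H$, $H'$, $t$ and $t'$ as linear functions of $D$, and we put
\begin{equation}\label{eq_lambda}
\lambda=\mu(H)\cdot f'=t'+at,\qquad \lambda'=\mu'(H')\cdot f=t+a't'.
\end{equation}
A general line of class $f'$ is not contracted by $h$, so $\lambda>0$ when $H$ is ample. Likewise $\lambda'>0$ when $H'$ is ample. It follows that $t$ and $t'$ are linearly independent. Applying Proposition \ref{prop_form} to both $X$ and $Y$, we obtain an identity of polynomial functions on $N^1(Z)_\RR$:
\begin{equation}\label{eq_key}
G^2-G'^2=t^{n+1}R-t'^{\,n+1}R'.
\end{equation}

\begin{proposition}\label{prop_rank}
The manifolds $X$ and $Y$ are Fano of Picard number one.
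\end{proposition}

\begin{proof}
Suppose that $\rho(X)\geq2$. Let $V\subset N^1(Z)_\RR$ be the non-zero subspace $t=t'=0$, and let $\mathfrak p=(t,t')$ be its ideal. The map $D\mapsto H$ identifies $V$ with the hyperplane $\lambda=0$ in $N^1(X)_\RR$. We fix a complement of $V$, so that polynomials on $N^1(Z)_\RR$ become polynomials in $t,t'$ whose coefficients are polynomials on $V$.

Write $H^n=\lambda^kQ$, where $Q$ is a form on $N^1(X)_\RR$ whose restriction $Q_0$ to $V$ is non-zero. If $k=n$, then $(H+M)^n=H^n$ for all $H$ and all $M\in V$, and Proposition \ref{prop_hodge} gives $V=0$. Hence $k\leq n-1$, and the part of $G=H^n-2^{n-1}t^n$ of lowest degree in $t,t'$ is $\lambda^kQ_0$. Define $k'$ and $Q_0'$ in the same way for $Y$. We may assume that $k\leq k'$.

Assume first that $k\geq1$. The part of degree $2k$ in $t,t'$ of the left side of \eqref{eq_key} is
\[
(t'+at)^{2k}Q_0^2-\varepsilon\,(t+a't')^{2k}Q_0'^{\,2},
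\]
where $\varepsilon=1$ if $k'=k$ and $\varepsilon=0$ otherwise. Since $k+1\leq n$, the monomials $t^kt'^{\,k}$ and $t^{k+1}t'^{\,k-1}$ do not occur on the right side. Therefore
\[
a^kQ_0^2=\varepsilon\,a'^{\,k}Q_0'^{\,2}\qquad\text{and}\qquad a^{k+1}Q_0^2=\varepsilon\,a'^{\,k-1}Q_0'^{\,2}.
\]
These equations force $aa'=1$, contradicting Proposition \ref{prop_a}.

Assume next that $k=0$. Then $G\notin\mathfrak p$, so one of $G+G'$ and $G-G'$ is not in $\mathfrak p$. By \eqref{eq_key} their product lies in $\mathfrak p^{n+1}$, hence so does the other factor. That factor is a form of degree $n$, so it is zero. Thus $t^{n+1}R=t'^{\,n+1}R'$. As $R$ has degree $n-1$ and is divisible by $t'^{\,n+1}$, we get $R=0$. By Proposition \ref{prop_form} this gives $K_X\cdot H^{n-1}=0$ for all $H$. Differentiating in the direction $K_X$ gives $K_X^2\cdot H^{n-2}=0$, so $K_X\equiv0$ by Proposition \ref{prop_hodge}. This contradicts \eqref{eq_Kf}.

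We conclude that $\rho(X)=\rho(Y)=1$. By \eqref{eq_Kf} we have $\lambda>0$ for $H=-K_X$, so $-K_X$ is ample, and the same holds for $Y$.
\end{proof}

It remains to exclude Picard number one. Put
\[
\beta=(n-2)(a+1),\qquad c=\frac{(-K_X)^n}{\beta^n},\qquad u=2^{-n}\binom{2n}{n}c\,a^n,\qquad \theta=\frac{n+4}{2}-\frac{n-2}{2a},
\]
and define $\beta',c',u',\theta'$ in the same way from $Y$ and $a'$. All these numbers are positive.

\begin{proposition}\label{prop_value}
We have $a=a'$ and
\begin{equation}\label{eq_u}
u=\frac{a^2}{a^2-1}\,\theta .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq_Kf} we have $H=-(\lambda/\beta)K_X$. Hence $H^n=c\lambda^n$ and $K_X\cdot H^{n-1}=-\beta c\lambda^{n-1}$, and \eqref{eq_form} becomes
\[
\Phi\equiv c^2(t'+at)^{2n}-2^nc\,t^n(t'+at)^n+\frac{2^{n-1}n}{n+1}\,\beta c\,t^{n+1}(t'+at)^{n-1}\pmod{t^{n+2}}.
\]
Note that $\theta=n+1-\beta/(2a)$. The coefficients of $t^{n-1}t'^{\,n+1}$, $t^nt'^{\,n}$ and $t^{n+1}t'^{\,n-1}$ in the binary form $\Phi$ are therefore
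\[
\frac{2^nn}{n+1}\cdot\frac{cu}{a},\qquad 2^nc\,(u-1),\qquad \frac{2^nn}{n+1}\,ca\,(u-\theta).
\]
We compute the same three coefficients from $Y$ and compare. With $e=1/(aa')$ we obtain
\begin{equation}\label{eq_three}
c(u-1)=c'(u'-1),\qquad c(u-\theta)=e\,c'u',\qquad c'(u'-\theta')=e\,cu .
\end{equation}
The first equation says that $cu-c'u'=c-c'$. Subtracting the third equation from the second then gives
\begin{equation}\label{eq_ratio}
c\,(\theta-1-e)=c'\,(\theta'-1-e).
\end{equation}
Since $a,a'\geq2$, both $\theta-1-e$ and $\theta'-1-e$ are at least $(n+5)/4$.

Suppose that $a>a'$, and put $r=c'/c$. By \eqref{eq_ratio},
\[
0<r-1=\frac{\theta-\theta'}{\theta'-1-e}\leq\frac{4}{n+5}\cdot\frac{n-2}{2a}\left(\frac{a}{a'}-1\right)<\frac{a}{a'}-1 .
\]
The first equation in \eqref{eq_three} reads $u-1=r(u'-1)$, so $u<ru'$. By the definition of $u$ and $u'$ we get
\[
\left(\frac{a}{a'}\right)^n=r\,\frac{u}{u'}<r^2<\left(\frac{a}{a'}\right)^2,
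\]
which is absurd. The case $a<a'$ is symmetric, so $a=a'$. Then $\theta=\theta'$, and \eqref{eq_ratio} gives $c=c'$ and $u=u'$. Now \eqref{eq_u} is the second equation in \eqref{eq_three}.
\end{proof}

\begin{lemma}\label{lemma_lower}
We have $u\geq 2^{-n}\binom{2n}{n}$.
\end{lemma}

\begin{proof}
Let $D$ be the class with $t=1$ and $t'=0$. Then $D=\mu'(H')$ with $\lambda'=1$, so $H'$ is ample and $D$ is nef. We also have $D=\mu(H)-\delta$ with $\lambda=a$. A fiber of $q_2$ is the blow-up of $X$ at a point, and the restriction of the nef class $\pi^*D$ to it has top self-intersection $H^n-1=ca^n-1$. Hence $ca^n\geq1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_torelli} and \ref{thm_unique}]
By Proposition \ref{prop_equal} it suffices to show that $E=E'$. If not, then Proposition \ref{prop_value} and Lemma \ref{lemma_lower} apply, with $a\geq 2$. Moreover, the number
\begin{equation}\label{eq_volume}
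(-K_X)^n=2^n\binom{2n}{n}^{-1}\left(\frac{\beta}{a}\right)^nu
\end{equation}
is an integer.

Let $n\geq5$. By \eqref{eq_u} we have $u\leq\frac43\theta<\frac23(n+4)$. For $n=5$ this bound is $6$, whereas $2^{-5}\binom{10}{5}=63/8$. When $n$ increases by one, $2^{-n}\binom{2n}{n}$ is multiplied by $\frac{2n+1}{n+1}$, which is larger than $\frac{n+5}{n+4}$. Hence $u<2^{-n}\binom{2n}{n}$ for all $n\geq5$, contradicting Lemma \ref{lemma_lower}.

Let $n=4$. Then
\[
u=\frac{a(4a-1)}{a^2-1}=4+\frac{4-a}{a^2-1},
\]
which is at most $33/8$ for $a\geq3$. Lemma \ref{lemma_lower} requires $u\geq 35/8$, so $a=2$, $\beta=6$ and $u=14/3$. Now \eqref{eq_volume} gives $(-K_X)^4=432/5$, a contradiction.

Let $n=3$. Then $\beta=a+1$ and $u=a(7a-1)/(2a^2-2)$, and \eqref{eq_volume} gives
\[
(-K_X)^3=\frac{(7a-1)(a+1)^2}{5a^2(a-1)} .
\]
The numerator is prime to $a$, and $a\geq2$, so this is not an integer either.
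\end{proof}

We can now determine the automorphisms. The reduction to the symmetric square is the one used in \cite{BOR20} and \cite{BSV25} for automorphisms that preserve the exceptional divisor.

\begin{proof}[Proof of Theorem \ref{thm_aut}]
Let $\varphi\in\Aut(X^{[2]})$. By Theorem \ref{thm_unique} it descends to $X^{(2)}$ and induces an automorphism $\overline\varphi$ of the diagonal $X\subset X^{(2)}$. After composing with a natural automorphism, we may assume that $\overline\varphi=\id$.

As $\Delta$ has codimension at least two, $(X\times X)\setminus\Delta$ is simply connected. It is therefore the universal cover of $X^{[2]}\setminus E$. So $\varphi$ lifts to an automorphism $\psi$ of it, which commutes with $\tau$. Since $X\times X$ is the normalization of $X^{(2)}$ in $\CC(X\times X)$, the lift extends to an automorphism of $X\times X$, and this extension is the identity on $\Delta$. Hence
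\[
\psi(x,y)=\bigl(g(x,y),g(y,x)\bigr),
\]
where $g\colon X\times X\to X$ is surjective with connected fibers and $g(x,x)=x$.

Let $L$ be very ample on $X$. Since $h^1(X,\OO_X)=0$, we have $g^*L\cong L_1\boxtimes L_2$, and restricting to the factors shows that $L_1$ and $L_2$ are globally generated. Let $g_i\colon X\to X_i$ be the morphism with connected fibers and normal target defined by $L_i$. Both $g$ and $g_1\times g_2$ are the contraction defined by $g^*L$. Thus $g=j\circ(g_1\times g_2)$ for an isomorphism $j\colon X_1\times X_2\to X$. Restricting to $\Delta$, we find that $j\circ(g_1,g_2)=\id_X$. So if we identify $X$ with $X_1\times X_2$ through $j$, the maps $g_i$ are the two projections, and
\[
g\bigl((x_1,x_2),(y_1,y_2)\bigr)=(x_1,y_2).
\]
This shows that $\varphi$ is a partial swap. The last assertion follows from Construction \ref{cons_swap}.
\end{proof}

\section{Examples}\label{section_ex}

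\subsection{Simply connected case}
Here Theorem \ref{thm_aut} reduces the computation of $\Aut(X^{[2]})$ to deciding whether $X$ is a product.

\begin{example}[Fano manifolds and complete intersections]
A Fano manifold is simply connected. So the Hilbert square of a Fano manifold of dimension at least three has a non-natural automorphism if and only if the manifold is a non-trivial product. A smooth complete intersection of dimension at least three in projective space is simply connected of Picard number one, by the Lefschetz theorems. Hence all automorphisms of its Hilbert square are natural. This includes the cases of projective spaces and hypersurfaces from \cite{BOR20} and \cite{Wang23}.
\end{example}

\begin{example}[trivial canonical class]
Let $X$ be simply connected of dimension $n\geq3$ with $K_X$ trivial. Assume that $h^0(X,\Omega_X^i)=0$ for $0<i<n$, or that $X$ is irreducible holomorphic symplectic. In the first case $X$ is not a non-trivial product, since a factor would contribute a holomorphic form of intermediate degree. In the second case a non-trivial product would carry two independent holomorphic $2$-forms. In both cases $\Aut(X^{[2]})=\Aut(X)$.
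\end{example}

\subsection{Cases outside the hypotheses}
The first example shows that Theorem \ref{thm_aut} needs an assumption on the fundamental group. The second shows that Theorem \ref{thm_unique} fails for surfaces.

\begin{example}[abelian varieties]
Let $A$ be an abelian variety with an endomorphism $\nu\neq0$ such that $\nu^2=0$, for instance the cube of an elliptic curve. The automorphism
\[
(x,y)\mapsto\bigl(x+\nu(x-y),\,y-\nu(x-y)\bigr)
\]
of $A\times A$ commutes with $\tau$ and is the identity on $\Delta$. Its $k$-th power is obtained by replacing $\nu$ with $k\nu$. So it induces an automorphism $\varphi$ of $A^{[2]}$ of infinite order with $\overline\varphi=\id$, and $\varphi$ is not a partial swap. Automorphisms of this kind are known for abelian surfaces (see \cite{BSV25} and the references there).
\end{example}

\begin{example}[$n=2$]
Let $S\subset\PP^3$ be a very general quartic surface with hyperplane class $H$. Beauville's involution $\iota$ sends a subscheme of length two to the residual intersection of $S$ with the line it spans \cite{Bea83}. It acts by
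\[
\iota^*\mu(H)=3\mu(H)-4\delta,\qquad \iota^*\delta=2\mu(H)-3\delta .
\]
Thus $h$ and $h'=h\circ\iota$ are two Hilbert--Chow morphisms with $E\neq E'$ and $a=a'=3$. We have $\mu(H)\cdot f'=4$ and $H^2=4$, so the constant $c$ in $H^2=c\lambda^2$ is $1/4$. This gives $u=27/8$ and $\theta=3$, in agreement with \eqref{eq_u}. There is no contradiction here, because $\beta=0$ and the canonical class imposes no condition on $c$.
\end{example}

The proof of Theorem \ref{thm_unique} uses that the exceptional divisor is smooth and that the top intersection form is close to a square. Both properties are special to two points.

\begin{question}\label{question_m}
Let $X$ and $Y$ be projective manifolds of dimension at least three, and let $m\geq3$. Does every isomorphism $X^{[m]}\to Y^{[m]}$ descend to an isomorphism $X^{(m)}\to Y^{(m)}$?
\end{question}

\end{document}
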